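\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}[1]{\mathcal{H}^{#1}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Small Furstenberg sets from binary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a dimension function $\h$, the class $F_\h$ consists of the planar sets that meet some line segment of every direction in positive $\HH{\h}$-measure. Molter and Rela proved that for $\h_\gamma(x)=\log^{-\gamma}(\frac1x)$, $\gamma>0$, this class contains a set of Hausdorff dimension $\frac12$, the least possible value. We give a short proof that uses no Diophantine approximation. The set is defined by a formula, in which the intercept of each line is obtained by shifting blocks of binary digits of its slope. One compact set works for all $\gamma$.
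\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is about how to write down a Furstenberg set of the smallest possible dimension. Let us first recall the classical notion.

\begin{definition}
Let $0<\alpha\le1$. A set $E\subseteq\R^2$ belongs to the class $F_\alpha$ if every direction is the direction of a line segment $\ell$ with $\dim_H(E\cap\ell)\ge\alpha$.
\end{definition}

Write $\Phi(\mathcal F)$ for the infimum of the Hausdorff dimensions of the sets in a class $\mathcal F$. Then
\begin{equation}\label{eq:dim}
\Phi(F_\alpha)=\frac{1+3\alpha}{2},\qquad 0<\alpha\le1.
\end{equation}
The upper bound comes from an example of Wolff \cite{wol99}, and the lower bound is a theorem of Ren and Wang \cite{rw23}. Our subject is the endpoint $\alpha=0$, which Molter and Rela \cite{mr10,mr13} treated by means of generalized Hausdorff measures.

\subsection{Dimension functions and their measures}

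A \emph{dimension function} is a non-decreasing, right continuous function $h:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. The associated Hausdorff measure is
\[
\HH{h}(E)=\lim_{\delta\to0}\ \inf\Big\{\sum_i h(\diam U_i): E\subseteq\bigcup_i U_i,\ \diam U_i<\delta\Big\}.
\]
Only the values of $h$ near $0$ matter, and we specify only those. We write $h\prec g$ when $g(x)/h(x)\to0$ as $x\to0^+$.

\subsection{The classes $F_\h$. Statement of the theorem}

\begin{definition}
Let $\h$ be a dimension function. A set $E\subseteq\R^2$ belongs to the class $F_\h$ if every direction is the direction of a line segment $\ell$ with $\HH{\h}(E\cap\ell)>0$.
\end{definition}

Put $\h_\gamma(x)=\log^{-\gamma}(\frac1x)$. The main result of \cite{mr13} says that for each $\gamma>0$ some set in $F_{\h_\gamma}$ has Hausdorff dimension at most $\frac12$. We prove it in the following form, where $\underline{\dim}_B$ is the lower box dimension.

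\begin{theorem}\label{thm:main}
There is a compact set $E\subseteq\R^2$ that belongs to $F_{\h_\gamma}$ for every $\gamma>0$ and satisfies
\[
\dim_H(E)\le\underline{\dim}_B(E)\le\frac12.
\]
\end{theorem}

By \cite{mr10}, every set in $F_{\h_\gamma}$ has Hausdorff dimension at least $\frac12$. So, as in \cite{mr13}, one concludes that $\Phi(F_{\h_\gamma})=\frac12$.

The only earlier proof that we know is the one in \cite{mr13}, which is presented again in the survey \cite{rel13}. Following Wolff, it starts from the lines joining $(0,\frac jn)$ to $(1,\sqrt2\,\frac kn)$. A discrepancy estimate shows that their slopes are dense enough, and affine copies of the resulting family of tubes are nested recursively. The fibers are sets of well approximable numbers. Their measure is bounded from below through a new theorem of Jarn\'ik type, whose proof uses the Prime Number Theorem.

We replace these steps by one identity. For integers $0\le i,j<N$,
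\begin{equation}\label{eq:idea}
\underbrace{\Big(\frac iN+\frac j{N^2}\Big)}_{m}-\underbrace{\frac jN}_{b}\,\underbrace{\Big(\frac pq+\frac1N\Big)}_{t}=\frac{iq-jp}{qN}.
\end{equation}
The slope $m$ runs through \emph{all} multiples of $N^{-2}$ in $[0,1)$, so there is no equidistribution to check. Nevertheless, when $p$ and $q$ are small integers, the $N^2$ lines $y=mx-b$ pass through not many more than $N$ points above $x=1/t$. Moreover, a single denominator $q$ at each scale is enough, and $q$ and $N$ can be powers of $2$. The fiber is then a set of numbers with some prescribed binary digits, and different scales simply occupy different blocks of digits.

Several ingredients are borrowed. The plan of using projective images of grids along a sparse sequence of scales is that of \cite{wol99,mr13}, and the rectangular grid behind \eqref{eq:idea} is Elekes' example for the Szemer\'edi--Trotter theorem \cite{ele02}. Defining the intercept from the digits of the slope is a device from the Besicovitch sets of Sawyer \cite{saw87} and Bishop (see \cite{bp17}). Measuring sets with prescribed digits by coin tossing is standard \cite{bp17}. What we add is the shift by $\frac1N$ in \eqref{eq:idea}, which takes over the role of $\sqrt2$ and lets the whole construction be done in base $2$.

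Section \ref{sec:cover} defines the set and estimates its covering numbers. Section \ref{sec:small} deduces Theorem \ref{thm:main} with the help of a lemma on the fibers, which is proved in Section \ref{sec:fiber}. No outside result is used in these sections. Section \ref{sec:general} is a supplement, showing that the same construction gives the bound for general $\h$ proposed at the end of \cite{mr13}. Throughout, $A\lesssim B$ and $A=O(B)$ mean that $|A|\le CB$ for an absolute constant $C$.

\section{A Covering Bound for Furstenberg-type Sets}\label{sec:cover}

Fix even integers $0\le d_0<a_1<d_1<a_2<d_2<\cdots$, and let
\[
c_k=\frac{a_k+d_k}{2}.
\]
The positions $j$ with $d_{k-1}<j\le a_k$ for some $k\ge1$ are called \emph{free}.

\begin{definition}[The fiber]
Let $T\subseteq[1,2]$ be the set of numbers $t=1+\sum_{j\ge1}t_j2^{-j}$ whose digit $t_j\in\{0,1\}$ is arbitrary at the free positions, is $1$ at the positions $c_k$, and is $0$ elsewhere:
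\[
t=1.\ \cdots\ \underbrace{*\,*\cdots*\,*}_{(d_{k-1},\,a_k]}\ \underbrace{0\,0\cdots0\,1}_{(a_k,\,c_k]}\ \underbrace{0\,0\cdots0\,0}_{(c_k,\,d_k]}\ \cdots
\]
\end{definition}

\begin{definition}[The lines]
For each $m\in[0,1]$ fix a binary expansion $m=\sum_{j\ge1}m_j2^{-j}$, and put
\[
b(m)=\sum_{k\ge1}b_k,\qquad b_k=2^{c_k}\sum_{d_{k-1}+c_k<j\le d_k}m_j2^{-j},
\]
where an empty sum is $0$. Let $\ell_m$ be the segment $y=mx-b(m)$, $\frac12\le x\le1$.
\end{definition}

Thus $b_k$ is a block of digits of $m$ moved $c_k$ places to the left. It lands in the positions $(d_{k-1},d_k-c_k]$, so these blocks do not overlap and $0\le b(m)\le1$. Now set
\[
K=\big\{(t,\,m-b(m)t): t\in T,\ m\in[0,1]\big\},\qquad P(t,s)=\Big(\frac1t,\frac st\Big).
\]
The map $P$ is Lipschitz on the rectangle $[1,2]\times[-2,1]$, which contains $K$, and
\begin{equation}\label{eq:point}
P\big(t,\,m-b(m)t\big)=\Big(\frac1t,\ \frac mt-b(m)\Big)\in\ell_m.
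\end{equation}
We define $E$ to be the closure of the union of the four copies of $P(K)$ rotated by $0,\frac\pi4,\frac\pi2,\frac{3\pi}4$. It is a compact set.

\begin{lemma}\label{lem:cover}
For every $k\ge1$, the set $E$ can be covered by $\lesssim2^{d_{k-1}+a_k+c_k}$ sets of diameter at most $2^{-d_k}$.
\end{lemma}

\begin{proof}
Let $\delta=2^{-d_k}$, $t\in T$ and $m\in[0,1]$. Cutting the three expansions after position $d_k$, we get
\begin{align*}
t&=t'+2^{-c_k}+O(\delta), & t'&\in2^{-a_k}\Z,\\
b(m)&=b'+b_k+O(\delta), & b'&\in2^{-d_{k-1}}\Z,\\
m&=m'+2^{-c_k}b_k+O(\delta), & m'&\in2^{-d_{k-1}-c_k}\Z,
\end{align*}
with $t',b',m',b_k\in[0,2]$. The term $2^{-c_k}b_k$ cancels in $m-b(m)t$, leaving
\[
m-b(m)t=m'-b'(t'+2^{-c_k})-b_kt'+O(\delta).
\]
The first two terms on the right belong to $2^{-d_{k-1}-c_k}\Z$. So does the third, because $b_kt'\in2^{c_k-d_k-a_k}\Z=2^{-c_k}\Z$. Hence every point of $K$ is within $O(\delta)$ of the grid
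\[
\big(2^{-c_k}+2^{-a_k}\Z\big)\times2^{-d_{k-1}-c_k}\Z.
\]
Since $K\subseteq[1,2]\times[-2,1]$, it is covered by $\lesssim2^{d_{k-1}+a_k+c_k}$ closed discs of radius $O(\delta)$. As $P$ is Lipschitz on this rectangle, the same is true of $E$. Finally, cut each disc into $O(1)$ pieces of diameter at most $\delta$.
\end{proof}

\section{The Upper Bound for zero dimensional Fibers}\label{sec:small}

Whether $E$ is a Furstenberg set depends on the supply of free positions. Let $f(n)$ be the number of free positions $j\le n$. The following lemma is proved in the next section.

\begin{lemma}\label{lem:fiber}
If $\h$ is a dimension function and $2^{-f(n)}\le\h(2^{-n})$ for all large $n$, then $E\in F_\h$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take
\[
d_0=4,\qquad a_k=2d_{k-1},\qquad d_k=d_{k-1}^2.
\]
Then $d_{k-1}+a_k+c_k=\frac12d_k+4\sqrt{d_k}$, and Lemma \ref{lem:cover} gives
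\[
\dim_H(E)\le\underline{\dim}_B(E)\le\lim_{k\to\infty}\frac{\frac12d_k+4\sqrt{d_k}}{d_k}=\frac12.
\]
If $a_k\le n<a_{k+1}=2d_{k-1}^2$, then $f(n)\ge a_k-d_{k-1}=d_{k-1}>\sqrt{n/2}$. So for each $\gamma>0$ and all large $n$,
\[
2^{-f(n)}\le2^{-\sqrt{n/2}}\le(n\log2)^{-\gamma}=\h_\gamma(2^{-n}).
\]
By Lemma \ref{lem:fiber}, $E\in F_{\h_\gamma}$.
\end{proof}

\section{Proof of Lemma \ref{lem:fiber}}\label{sec:fiber}

This is the usual mass distribution argument.

\begin{proof}
The four rotations of the segments $\ell_m$ account for all directions, so it is enough to show that $\HH{\h}(P(K)\cap\ell_m)>0$ for each $m\in[0,1]$. Choose the free digits of $t\in T$ by independent tosses of a fair coin. Then \eqref{eq:point} is a random point of $P(K)\cap\ell_m$. Its distribution $\mu$ has no atoms, since there are infinitely many free positions.

Let $U$ be a closed set with $2^{-n}\le\diam U<2^{1-n}$. We have $|t-u|\le4|\frac1t-\frac1u|$ for $t,u\in[1,2]$, so the values of $t$ for which the point \eqref{eq:point} falls in $U$ lie in an interval of length $8\cdot2^{-n}$. This leaves at most $10$ possibilities for $(t_1,\dots,t_n)$, each of probability $2^{-f(n)}$. Hence, if $n$ is large,
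\[
\mu(U)\le10\cdot2^{-f(n)}\le10\,\h(2^{-n})\le10\,\h(\diam U).
\]
Therefore any cover $\{U_i\}$ of $P(K)\cap\ell_m$ by sufficiently small sets, which we may take to be closed, satisfies $\sum_i\h(\diam U_i)\ge\frac1{10}\sum_i\mu(U_i)\ge\frac1{10}$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Upper Bounds for other Dimension Functions}\label{sec:general}

Molter and Rela close \cite{mr13} by suggesting $\sqrt{\cdot}\,\h^{3/2}$ as the right dimension function for an upper bound on a general class $F_\h$. Our two lemmas confirm this once $a_k$ and $d_k$ are chosen differently.

\begin{theorem}\label{thm:general}
Let $\h$ and $g$ be dimension functions such that $\h(x)/x$ is non-increasing near $0$ (for instance, $\h$ is concave) and $\sqrt{\cdot}\,\h^{3/2}\prec g$. Then there is a compact set $E\in F_\h$ with $\HH{g}(E)=0$.
\end{theorem}

\begin{proof}
If $\h(x)/x$ is bounded near $0$, then $\h(x)$ is comparable to $x$ and $g(x)=o(x^2)$, so a closed disc will do. Assume then that $\h(x)/x\to\infty$ as $x\to0^+$.

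Start with $d_0=0$. Given $d_{k-1}$, take a large even integer $d_k$, write $\delta_k=2^{-d_k}$, and let $a_k$ be the even integer determined by
\[
\tfrac14\h(\delta_k)<2^{d_{k-1}-a_k}\le\h(\delta_k).
\]
Since $\h(x)\to0$ and $\h(x)/x\to\infty$, we have $d_{k-1}<a_k<d_k$ if $d_k$ is large enough. By the hypothesis on $g$, we can also make $d_k$ so large that
\[
2^{d_{k-1}+a_k+c_k}g(\delta_k)\le8\cdot2^{5d_{k-1}/2}\,\frac{g(\delta_k)}{\sqrt{\delta_k}\,\h(\delta_k)^{3/2}}\le\frac1k.
\]
Then $\HH{g}(E)=0$ by Lemma \ref{lem:cover}.

It remains to check the hypothesis of Lemma \ref{lem:fiber}. For $a_k\le n\le d_k$,
\[
2^{-f(n)}\le2^{d_{k-1}-a_k}\le\h(\delta_k)\le\h(2^{-n}).
\]
For $d_k<n\le a_{k+1}$, all positions in $(d_k,n]$ are free. If $k$ is large, the monotonicity of $\h(x)/x$ then gives
\[
2^{-f(n)}=2^{d_k-n}\,2^{-f(d_k)}\le2^{-n}\,\frac{\h(\delta_k)}{\delta_k}\le\h(2^{-n}).\qedhere
\]
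\end{proof}

We end with the case $\h(x)=x^\alpha$, $0<\alpha\le1$. Here Theorem \ref{thm:general} applies to $g(x)=x^{\frac{1+3\alpha}2}\log^{-\theta}(\frac1x)$ for every $\theta>0$. This recovers Wolff's upper bound in \eqref{eq:dim}, and also its refinement in \cite[Section 2]{mr13}, where $\theta>\frac{1+3\alpha}2$ was required.

\end{document}
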